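\documentclass{amsproc}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\bd}{{\sc Proof}.\ \ }
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\Part}[1]{\bigskip\begin{center}\sc\Large Part #1\end{center}}

\begin{document}

\title{The number of isolated circular orders of $PSL(2,\Z)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the number $N(k)$ of automorphism classes of isolated circular orders of $PSL(2,\Z)$ of odd degree $k$ satisfies
$$k-\log_2N(k)=k^{1-(2\log\lambda+o(1))/\log\log k},$$
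where $\lambda$ is the growth rate of the length of the shortest nontrivial elements in the derived series of the free group of rank two. As applications, we show that the generating function of $N(k)$ is not D-finite and answer a question of Matsumoto in the negative.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be the group $PSL(2,\Z)\cong(\Z/2\Z)*(\Z/3\Z)$. Matsumoto \cite{M2} encoded the isolated circular orders of $G$ by finite configurations of intervals, called Markov systems. He stressed that the Markov systems themselves remain unclassified, and exhibited one automorphism class of orders in each degree prime to $6$ and one more in degree $9$. Our aim is to determine how many there are. If $N(k)$ is the number of automorphism classes of odd degree $k$, we prove
$$\log_2N(k)=k-k^{1-(2\log\lambda+o(1))/\log\log k}.$$
Here $\lambda\in[3,3.57]$ is the constant attached by Elkasapy and Thom \cite{ET} to the derived series of the free group. Thus $N(k)^{1/k}\to2$ along the odd numbers, and yet $N(k)\leq2^{k-k^\theta}$ for every $\theta<1$ and all large $k$. We do not compute $\lambda$.

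The description of isolated circular orders by pingpong is due, for free groups, to Mann and Rivas \cite{MR}. It was developed in \cite{MMRT}, and pingpong partitions for virtually free groups were constructed in \cite{AAMMT}. Infinitely many automorphism classes of isolated orders were found in \cite{M1} for $G$, and in \cite{JM} for many other free products of cyclic groups. As far as we know, no exponential lower bound for $N(k)$ was available.

There are four parts. Part I translates Markov systems into permutations and states the main theorem. The upper bound for $N(k)$ is proved in Part II and the lower bound in Part III. Part IV contains examples and applications.

\Part{I}

Section 2 collects the background. In Section 3 we introduce patterns, the objects to be counted, and state Theorem \ref{T}.

\section{Preliminaries on $G$}

Write $G=\langle a,b\mid a^2=b^3=1\rangle$. Each $g\in G$ has a normal form in which $a$ and $b^{\pm1}$ alternate, and its length is denoted by $\abs g$. A nonempty product of the elements $ab$ and $ab^{-1}$, its {\em factors}, is called {\em positive}. The following facts are standard.

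\begin{proposition}\label{G}
(1) A nontrivial element of finite order is conjugate to $a$ or $b^{\pm1}$. An element $g$ of infinite order has infinite cyclic centralizer, and $g=fuf^{-1}$ with $u$ positive and $\abs u,\abs f\leq\abs g$.

(2) The number of elements of length at most $2r$ lies between $2^r$ and $7\cdot2^r$.

(3) The subgroup $F=[G,G]$ has index $6$ and is free on $abab^{-1}$, $ab^{-1}ab$.

(4) The group ${\rm Out}(G)$ has order two and is generated by $\sigma_0:a\mapsto a$, $b\mapsto b^{-1}$.
\end{proposition}

Put $F^{(0)}=F$ and $F^{(j+1)}=[F^{(j)},F^{(j)}]$. Let $\ell_j$ be the least length, in the free generators, of a nontrivial element of $F^{(j)}$.

\begin{theorem}[\cite{ET}, Lemma 2.1 and Theorem 2.2]
The limit $\lambda=\lim_j\ell_j^{1/j}$ exists, and $3\leq\lambda\leq(3+\sqrt{17})/2$.
\end{theorem}

A {\em circular order} of $G$ is a left invariant cocycle $c:G^3\to\{0,\pm1\}$ which vanishes exactly on the triples with a repeated entry. It is {\em isolated} if it is determined by its restriction to some finite set. In that case its dynamical realization has a Cantor minimal set whose gaps form one orbit, with infinite cyclic stabilizers \cite[Proposition 4.1]{M2}. The {\em degree} of $c$ is half the cyclically reduced length of a generator of such a stabilizer. It is odd and invariant under ${\rm Aut}(G)$. We denote by $N(k)$ the number of ${\rm Aut}(G)$-orbits of isolated circular orders of degree $k$.

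\section{Markov systems and patterns}

A {\em Markov system} of multiplicity $k$ consists of orientation preserving homeomorphisms $a,b$ of $S^1$, of orders $2$ and $3$, and of disjoint sets $[a],[b],[b^{-1}]$, each a union of $k$ disjoint closed intervals, subject to the following conditions. Consecutive intervals belong to different sets. We have $b[a]=[b]$ and $b[b]=[b^{-1}]$. The map $a$ sends the components of $[a]$ onto the arcs spanned by the maximal runs of components of $[b]\cup[b^{-1}]$. Finally, the $2k$ gaps adjacent to $[a]$ form a single cycle when two of them are joined whenever one is sent to the other by $a$ or $b$. Two systems are {\em equivalent} if their three sets are matched by an orientation preserving homeomorphism.

\begin{theorem}[\cite{M2}, Theorems 1, 6.1 and 12.1]\label{Mats}
The conjugacy classes of isolated circular orders of $G$ of degree $k$ are in bijection with the equivalence classes of Markov systems of multiplicity $k$.
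\end{theorem}

The passage to conjugacy classes is implicit in \cite{M2}, so let us explain it. The system of an order is read off from the limits of the normal forms of $g$ as $gx_0$ tends to the minimal set, $x_0$ being the base point. These limits do not change when $x_0$ is moved in its orbit, that is, when the order is conjugated. Conversely, the class of the system determines the cyclic order of the gaps of the minimal set by pingpong, and the direction in which their stabilizers act by property (*) of \cite[Section 10]{M2}. Only the choice of the base point remains.

\begin{definition}
Let $k$ be odd. A {\em $k$-pattern} is a map $w:\Z/3k\Z\to\Z/3\Z$ such that $w(t+k)=w(t)+1$. We view it as a cyclic word whose letters have {\em colours} $0,1,2$. A place between consecutive letters is a {\em gap}, and a gap between letters of equal colour is a {\em defect}. A pattern without defects is {\em proper}.
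\end{definition}

The shift by $k$ is denoted by $b$, and the images of a letter, gap or subword under powers of $b$ are its {\em translates}. Whenever we alter a pattern, the translates are altered accordingly.

There are $k$ letters of colour $0$. We call them {\em zeros} and number them cyclically as $z_p$, $p\in\Z/k\Z$. The subword $B_p$ strictly between $z_p$ and $z_{p+1}$, possibly empty, is a {\em block}. Its {\em first gap} is the gap after $z_p$ and its {\em last gap} is the gap before $z_{p+1}$. Zeros and blocks form a cyclic sequence of $2k$ terms, in which $z_p$ is {\em opposite} to $B_{p+(k-1)/2}$. We shall use the following obvious rule several times.

\smallskip
{\em (O) If two opposite runs of terms are replaced by two runs of equal length, zeros and blocks still alternating, then the new runs are opposite term by term and all other terms keep their opposites.}
\smallskip

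We draw an {\em arrow} $X\to X'$ from the gap $X$ before $z_p$ to the gap $X'$ after $z_{p+(k-1)/2}$. Each gap has exactly one translate before a zero and exactly one after a zero. Hence the arrows define a permutation $\pi$ of the $k$ translation classes of gaps. Its cycles are the {\em cycles of the pattern}, and the pattern is {\em connected} if there is only one. Labelling by $p$ the class of the gap after $z_p$, we have
\begin{equation}\label{pi}
\pi(p)=p'+(k-1)/2\quad\mbox{if $z_p$ is followed by a translate of $z_{p'}$.}
\end{equation}
Alternatively, label the gap after the $t$-th letter by $t\in\Z/k\Z$. Then
\begin{equation}\label{piR}
\pi(t)=R^{(k-1)/2}(t+1),
\end{equation}
where $R$ is the $k$-cycle listing the positions in $w(0)\cdots w(k-1)$ of the $0$'s, then of the $2$'s, then of the $1$'s. In particular $\pi$ is even, so {\em the number of cycles is odd}. Compare the parity theorem of \cite{MMRT}.

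\begin{proposition}\label{dict}
$N(k)$ is the number of rotation classes of connected proper $k$-patterns.
\end{proposition}

\bd By Proposition \ref{G} (4), an automorphism class of orders contains exactly one conjugacy class for which $b$ has rotation number $1/3$. In its Markov system, colour the components of $[a],[b],[b^{-1}]$ by $0,1,2$. This gives a proper pattern. The involution $a$ must exchange opposite terms, so the condition on the gaps says that $\pi$ is a single cycle. Conversely, any connected proper pattern is realized by piecewise affine maps. Now apply Theorem \ref{Mats}. \qed

\medskip
A proper pattern also defines a {\em model action} of $G$ on $\R/k\Z$. Assign $[p,p+\frac12]$ to $z_p$, and divide $[p+\frac12,p+1]$ equally among the letters of $B_p$. Let $ax=x+k/2$, and let $b$ map the interval of each letter affinely onto that of its shift by $k$. Gaps are now points. For an arc $[x,y]$, the length of $b^i[x,y]$ is the number of letters of colour $-i$ in $[x,y]$, up to a bounded error. The distance on the circle is denoted by $d$.

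Here is the main theorem. Logarithms without a subscript are natural.

\begin{Theorem}\label{T}
As $k\to\infty$ through the odd integers,
$$k-\log_2N(k)=k^{1-(2\log\lambda+o(1))/\log\log k}.$$
\end{Theorem}

The exponent has the following origin. Requiring the model action to have distortion $\delta$ costs about $\delta^2k$ bits. Each step of the derived series divides displacements by about $1/\delta$, a contraction of commutators familiar from \cite{Gh}. So after $j=\log k/\log(1/\delta)$ steps there are elements of length about $\lambda^j$ which move points very little. They force many short cycles if $\lambda^j$ is well below $\log k$, and are harmless if it is well above.

In Parts II and III we put $L=\log k/\log\log k$, fix $\epsilon\in(0,1/10)$ and take $k$ large in terms of $\epsilon$. The constants $C,c>0$ and those in $O(\cdot)$ are absolute.

\Part{II}

We bound $N(k)$ from above. Into a typical connected pattern one can insert short cycles at many places, and the places can be recognized afterwards at small cost. This is a counting argument in the spirit of Kesten's pattern theorem \cite{K}. The outcome is Theorem \ref{upper}.

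\section{Typical patterns}

\begin{theorem}\label{upper}
We have $N(k)\leq2^k\exp(-ke^{-(2\log\lambda+C\epsilon)L})$.
\end{theorem}

All patterns in Part II are proper. Put
$$n=\lfloor\epsilon L\rfloor,\qquad\eta=e^{-500n},\qquad\delta_0=e^{-(1+3\epsilon)L\log\lambda}.$$

\begin{definition}
A point $x$ is {\em $\delta$-regular} if, for the lifts to $\R$ of the maps $s=b^{\pm1}$ of the model action,
$$\abs{(sy-sx)-(y-x)}\leq\delta\abs{y-x}+\delta^{-3}\quad\mbox{for all }y\in\R.$$
It is {\em regular} if it is $\delta$-regular for each $\delta\in\{n^{-2},e^{-n},\delta_0\}$.
\end{definition}

Taking $y=bx$ and using $b^3=1$, we see that $b^{\pm1}$ move a regular point by at least $k/4$. Suppose $g=s_r\cdots s_1$ with $s_i\in\{a,b^{\pm1}\}$ and $r=O(n)$, and that $y$ and all $s_i\cdots s_1y$ are regular. Iterating the inequality for $\delta=n^{-2}$ gives, for every $y'$,
\begin{equation}\label{lip}
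d(gy,gy')\leq2d(y,y')+n^8,\qquad d(y,y')\leq2d(gy,gy')+n^8.
\end{equation}
The same holds for lifts to $\R$.

Next we define a local modification. The place between two successive nonzero letters is a {\em slot}, which is {\em free} if their colours differ. A free slot contains at most one zero, and any other slot exactly one. Given a zero $z_p$, number the free slots to the right of its slot by $1,2,\ldots$, and those to the left by $-1,-2,\ldots$. The {\em exchange} at $z_p$ with parameters $0\leq i\leq i'$ swaps the contents of the slots $h$ and $-h$ for $i<h\leq i'$. It preserves properness and is undone by repeating it at the same slot. The letters of each colour keep their cyclic numbering, which is fixed outside the altered subword and its translates. Thus the central slot now holds $z_{p+s}$, where the {\em shift} $s$ is the net number of zeros moved to the left.

\begin{definition}
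A zero is {\em flexible} if, for all integers $E\in[n^{100},e^n]$ and $s\in[-3E,3E]$, it admits an exchange of shift $s$ which takes place within $E^{5/2}/100$ letters of it. A pattern is {\em typical} if its nonregular points are covered by $3\eta k$ unit intervals and at most $\eta k$ of its zeros are inflexible.
\end{definition}

The next estimate is proved in the Appendix.

\begin{proposition}\label{LD}
At most $2^k\exp(-\delta_0^2e^{-Cn}k)$ proper $k$-patterns are not typical.
\end{proposition}

Put $\OO(x)=\{gx\mid\abs g\leq1000n\}$. Call $x$ {\em safe} if every point of $\OO(x)$ is regular and is at distance more than $2$ from the inflexible zeros.

\begin{lemma}\label{safe}
A typical pattern has $M=\lfloor ke^{-Cn}\rfloor$ safe points $x$ whose sets $\OO(x)$ are at mutual distance more than $e^{3n}$.
\end{lemma}

\bd For an unsafe $x$, take a shortest $g$ such that $gx$ violates the definition. The offending points are covered by $O(\eta k)$ unit intervals. Inequality (\ref{lip}) does not need regularity of the last point $gx$, so the points $x$ belonging to one $g$ are covered by $O(n^8\eta k)$ unit intervals. There are $O(2^{500n})$ elements $g$, so the unsafe points have measure $o(k)$. If $x,x'$ are safe and $d(gx,g'x')\leq e^{3n}$ with $\abs g,\abs{g'}\leq1000n$, then $d(g'^{-1}gx,x')\leq3e^{3n}$ by (\ref{lip}). Hence each chosen point excludes a set of measure $e^{O(n)}$, and we can choose greedily. \qed

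\section{Loops}

Throughout this section $x$ is a safe point.

\begin{lemma}\label{derived}
There is $v\in F\setminus\{1\}$ with $\abs v\leq n$ such that $d(y,vy)\leq e^{4n}$ whenever $y=gx$ and $\abs g\leq16n$.
\end{lemma}

\bd Let $j=\lfloor(1-\epsilon)\log\log k/\log\lambda\rfloor$, and let $v=s_m\cdots s_1$ be a shortest nontrivial element of $F^{(j)}$, written in the free generators and their inverses. Then $m\leq(\log k)^{1-\epsilon/2}\leq n/4$. Lift the action of $F$ to $\R$, with generators moving points by at most $2k$. Put $v_t=s_t\cdots s_1$, $y_t=v_ty$ and
$$D_i=\max\{\abs{y_t-y_{t'}}\mid v_t\equiv v_{t'}\bmod F^{(i)}\}.$$
Then $D_0\leq2mk$ and $d(y,vy)\leq D_j$.

If $v_t\equiv v_{t'}\bmod F^{(i+1)}$, the closed path from time $t$ to time $t'$ in the Cayley graph of $F/F^{(i)}$ is null homologous. So its steps can be paired, the two steps of a pair crossing one edge in opposite directions. A pair contributes $(sy_r-y_r)-(sy_{r'}-y_{r'})$ to $y_{t'}-y_t$, where $s$ is a free generator and $\abs{y_r-y_{r'}}\leq D_i$. By regularity,
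$$D_{i+1}\leq3m(\delta D_i+\delta^{-3})\qquad(\delta=\delta_0,\ e^{-n}).$$
We have $(3m\delta_0)^j=k^{-(1-\epsilon)(1+3\epsilon)+o(1)}\leq k^{-1-\epsilon}$. Hence $D_{j-j'}\leq\delta_0^{-4}$ for $j'=\lceil10/\epsilon\rceil$. Using $\delta=e^{-n}$ in the last $j'$ steps, we get $D_j\leq e^{4n}$. \qed

\begin{definition}
A {\em loop} of length $m$ is a triple $(u,y,E)$, where $u=u_m\cdots u_1$ is positive with factors $u_i$, $E\geq n^{100}$ is an integer and $d(y,uy)\leq E$. Put $y_i=u_i\cdots u_1y$, the $u_i$ being extended periodically. The loop is {\em clear} if $y_1,\ldots,y_{m-1}$ are at distance more than $E^{5/2}$ from both $y$ and $ay$.
\end{definition}

Suppose $g\ne1$ and $d(y,gy)\leq E$, where $n^{100}\leq E\leq\sqrt k$. Conjugate $g$ to $a$, $b^{\pm1}$ or a positive element, and apply (\ref{lip}). The first two cases are impossible, since $a$ and $b^{\pm1}$ move regular points by at least $k/4$. So, as long as the points involved stay in $\OO(x)$:

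\smallskip
{\em ($\dagger$) There is a loop $(u,f^{-1}y,3E)$ of length at most $\abs g/2$, with $\abs f\leq\abs g$.}

\begin{lemma}\label{squeeze}
There is a loop $(u,gx,3n^{100})$ of length at most $33n$ with $\abs g\leq66n$.
\end{lemma}

\bd By Proposition \ref{G}, there are at least $2^{8n}/(32n+1)>e^{5n}$ distinct conjugates $gvg^{-1}$ with $\abs g\leq16n$. By Lemma \ref{derived} and (\ref{lip}), each moves $x$ by at most $3e^{4n}$. Two of them, $v_1$ and $v_2$, satisfy $d(v_1x,v_2x)\leq1$. Then $v_1^{-1}v_2$ is nontrivial, has length at most $66n$, and moves $x$ by at most $2+n^8$. Apply ($\dagger$). \qed

\medskip
The factor $3$ in the next proof is analogous to the one in the girth inequality of \cite{ET}.

\begin{proposition}\label{clear}
There is a clear loop $(u,gx,E)$ of length at most $33n$ with $E\leq e^n$ and $\abs g\leq800n$.
\end{proposition}

\bd Start from Lemma \ref{squeeze}, and let $(u,y,E)$ be the current loop, of length $m$. By (\ref{lip}), the cyclic permutations of $u$ give loops at $y_0,\ldots,y_{m-1}$ with error $3E$. If one of them is clear, as happens when $m=1$, we stop. Otherwise, writing $\approx$ for distance $O(E^{5/2})$, we have
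$$y_{i+r(i)}\approx a^{\theta(i)}y_i\qquad(0\leq i\leq m)$$
for some $0<r(i)<m$ and $\theta(i)\in\{0,1\}$, with $r(m)=r(0)$ and $\theta(m)=\theta(0)$. We claim that there is either a loop of length $m/2$ and error $E$, or a loop of length at most $\min\{m/2,m/3+3\}$ and error at most $E^{2.6}$.

Take the subword leading from $y_i$ to $y_{i+r(i)}$, or that from $y_{i+r(i)}$ to $y_{i+m}$, and multiply it on the left by $a^{\theta(i)}$. By ($\dagger$) we get a loop of length at most $\min\{r(i),m-r(i)\}\leq m/2$ and error $O(E^{5/2})$. So we may assume $m/3<r(i)<2m/3$ for all $i$, and it suffices to achieve the bound $m/3+3$.

Let $h_i$ be the subword, or inverse of a subword, leading from $y_{i+r(i)}$ to $y_{i+1+r(i+1)}$. Then
$$g_i=u_{i+1}^{-1}a^{\theta(i+1)}h_ia^{\theta(i)}$$
satisfies $g_iy_i\approx y_i$ and $\abs{g_i}\leq2m/3+6$. If some $g_i$ is nontrivial, ($\dagger$) proves the claim. Otherwise $h_i=a^{\theta(i+1)}u_{i+1}a^{\theta(i)}$ for all $i$. As $\abs{h_i}$ is even, $\theta$ is constant. If $\theta=1$, each $h_i$ is the inverse of a factor and $r(i+1)=r(i)-2$, contradicting $r(m)=r(0)$. Hence $\theta=0$, $r$ is constant and $u_{i+r}=u_i$. If $2r\ne m$, then $y_{2r}\approx y_r\approx y_0\approx y_m$ gives a loop of length $\abs{2r-m}<m/3$. If $2r=m$, then $u=u'^2$ with $u'y\approx y$. By monotonicity $u'y$ lies on the short arc between $y$ and $uy$, so $(u',y,E)$ is a loop. The claim is proved.

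We iterate. The second alternative occurs at most $\log_3n+O(1)$ times, so throughout
$$\log E=O(n^{\log_32.6}\log n)=o(n).$$
Each round at least halves $m$ and moves the base point by an element of length at most $10m$. Hence all the points used lie in $\OO(x)$, and the final base point is as stated. \qed

\section{Inserting cycles}

In the model action, $ab^{\pm1}$ maps the interval of a zero into the interval of a zero. This defines the {\em transition graph} of the pattern, with vertex set $\Z/k\Z$. Its edge labelled $ab^i$ leads from $p$ to $p'$ when $z_{p'}$ is opposite to the block containing $b^iz_p$.

\begin{lemma}\label{close}
Let $(u,y,E)$ be as in Proposition \ref{clear}. There is an exchange at a zero near $y$, within $E^{5/2}/100$ letters of it, after which the transition graph has a simple closed path of length at most $33n$ through the zero in the central slot. The vertices of this path are within $2n^8$ of $\OO(x)$.
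\end{lemma}

\bd Let $z_{p_0}$ be a zero nearest to $y$, and let $p_0,\ldots,p_m$ be the path labelled $u_1,\ldots,u_m$. By (\ref{lip}), $d(p_i,y_i)\leq2n^8$, so $p_m=p_0+s$ with $\abs s\leq3E$. Since $z_{p_0}$ is flexible, we can make an exchange of shift $s$ inside a subword $J$ of the stated size.

The edge labelled $ab^i$ at $p$ depends only on the position of the letter $b^iz_p$ relative to the zeros. This position changes only if $z_p\in J$ or $b^iz_p\in J$. Thus an edge changes only if its source is within $E^{5/2}/10$ of $y$, or its target is within $E^{5/2}/10$ of $ay$. As the loop is clear, the path from $p_1$ to $p_m$ survives. Moreover $z_{p_m}$ now occupies the former slot of $z_{p_0}$, so the edge labelled $u_1$ leads from $p_m$ to $p_1$. Extract a simple closed path through $p_m$. \qed

\begin{lemma}\label{insert}
Consider pairwise disjoint simple closed paths in the transition graph. For each of their edges, with source $p$ and label $ab^i$, replace $z_p$ by three letters of colours $0,-i,0$. The result is a proper pattern. Its cycles are the old ones and, for each path of length $m$, two new cycles of length $m$. One of the two consists of the left gaps of the triples of that path.
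\end{lemma}

\bd For an edge from $p$ to $p'$, the letter $b^iz_p$ is replaced by $i,0,i$. So the block opposite to $z_{p'}$ becomes (block, zero, block), while $z_{p'}$ becomes (zero, block, zero). By (O), the arrows between old gaps are unchanged. The gap before the new zero in $i,0,i$ is a translate of the left gap at $p$, and its arrow leads to the left gap at $p'$. Likewise the right gap at $p'$ is sent to the right gap at $p$. \qed

\medskip
{\sc Proof of Theorem \ref{upper}}. By Proposition \ref{LD}, it suffices to bound the number $N'$ of rotation classes of typical connected patterns. In each class fix a pattern, $M$ safe points as in Lemma \ref{safe}, and for each of these an exchange and a path as in Lemma \ref{close}. By the separation in Lemma \ref{safe}, the exchanges and their translates take place in disjoint subwords, and none affects the path of another.

Choose $\mu$ of the $M$ points, perform their exchanges, and apply Lemma \ref{insert}. We get a proper $k'$-pattern with $k'\leq k+66n\mu$. There are at most $2^{k+66n\mu+1}$ rotation classes of such patterns. By (\ref{pi}) an exchange alters $\pi$ at $O(e^{3n})$ places. Since we began with one cycle, the new pattern has $O(\mu e^{3n})$ cycles.

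To reverse the construction it is enough to know the left gaps of the triples at the $\mu$ central slots, and the parameters of the exchanges. Indeed the cycles of these gaps locate all the inserted letters. The gaps lie on cycles of length at most $33n$, so there are at most $\binom{O(n\mu e^{3n})}{\mu}\leq e^{4n\mu}$ choices for them. There are at most $e^{6n\mu}$ choices of parameters. These data determine the original class, and the chosen subset up to at most $3k$ rotations. Hence
$$N'\binom M\mu\leq6k\,2^ke^{60n\mu}.$$
Take $\mu=\lfloor Me^{-61n}\rfloor$. Since $\binom M\mu\geq(M/\mu)^\mu$, we get $N'\leq2^k\exp(-ke^{-Cn})$. \qed

\Part{III}

We bound $N(k)$ from below. First we construct an action of small distortion in which short elements move most points far. Random patterns which follow this action have few cycles, and the cycles can be joined at small cost. The outcome is Theorem \ref{lower}.

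\section{A random action}

Put
$$\delta=e^{-(1-3\epsilon)L\log\lambda},\qquad\tau=k^{-\epsilon/100},\qquad\nu^-=\lceil\log_2(1/\tau)\rceil,\qquad\nu^+=\lfloor\log_2k\rfloor.$$
Fix a smooth function $\varphi\geq0$ supported in $[-1,1]$ whose integer translates sum to $1$. The {\em bumps of level $\nu$} are the functions $\varphi_{\nu,i}$ on $\R/\Z$ induced by $\varphi(2^\nu x-i)$, $0\leq i<2^\nu$. With independent coefficients $\xi_{\nu,i}$ uniform in $[-1,1]$, put
$$H(x)=x+\tau\sin2\pi x+\sum_{\nu^-\leq\nu<\nu^+}\delta2^{-\nu}\sum_i\xi_{\nu,i}\varphi_{\nu,i}(x).$$
Then $H'=1+O(\delta\log k)$. Let $G$ act on $\R/\Z$ by $ax=x+1/2$ and $bx=H^{-1}(H(x)+1/3)$.

\begin{proposition}\label{free}
For every $x$ and every $g\ne1$ with $\abs g\leq\log k$,
$$\PP\bigl(d(x,gx)<k^{\epsilon-1}\bigr)\leq k^{-\epsilon/3}.$$
\end{proposition}

\bd Let $j=\lceil(1+\epsilon)\log\log k/\log\lambda\rceil$. Then $\ell_j\geq(\log k)^{1+\epsilon/2}$. As lengths in $F$ and $G$ are comparable, $g\notin F^{(j)}$. Also $\delta^j\geq k^{2\epsilon-1}$.

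Let $g=s_m\cdots s_1$ be the normal form, $g_t=s_t\cdots s_1$ and $x_t=g_tx$. Denote by $H_\nu$ the function obtained by omitting the levels $\geq\nu$. Restoring any of these levels moves each $x_t$ by $O(m\delta2^{-\nu})$. Let $T_i$ be the least $\nu\in[\nu^-,\nu^+)$ such that, for the action defined by $H_\nu$,
$$d(x_t,x_{t'})\geq10\cdot2^{-\nu}\quad\mbox{whenever }g_t\not\equiv g_{t'}\bmod F^{(i)}.$$
Put $T_i=\nu^+$ if there is none. We have $T_i\leq T_{i+1}$. Moreover $T_0=\nu^-$, because the generators are $O(\tau)$-close to those of an action by rotations with kernel $F$. The event $T_i=\nu$ depends only on the levels below $\nu$. We claim that, conditionally on these levels and on $T_i=\nu$,
\begin{equation}\label{tail}
\PP(T_{i+1}>\nu')\leq Cm^32^{-s},\qquad\nu'=\nu+\lceil\log_2(1/\delta)\rceil+s,\quad s\geq0.
\end{equation}

We may assume $\nu'<\nu^+$. If $T_{i+1}>\nu'$, then $d(x_t,x_{t'})<10\cdot2^{-\nu'}$ under $H_{\nu'}$ for some $t<t'$ such that $g_t$ and $g_{t'}$ are congruent modulo $F^{(i)}$ but not modulo $F^{(i+1)}$. Fix such a pair of indices, and let $\sum'$ denote summation over $t<r\leq t'$ with $s_r=b^{\pm1}$.

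The quotient of the Bass--Serre tree of $G$ by $F^{(i)}$ is a graph with fundamental group $F^{(i)}$, whose edges are the cosets. The word $s_{t'}\cdots s_{t+1}$ defines a closed path in it, passing from midpoint to midpoint of edges, which is not null homologous. Counting with sign its passages through the half edges at the vertices of degree three, we find a coset $Q$ of $F^{(i)}$ with
$$\textstyle\sum'\bigl(1_Q(g_{r-1})-1_Q(g_r)\bigr)\ne0.$$
Under $H_\nu$, at most $2m+2$ bumps of level $\nu$ are nonzero at the points $x_r$ with $g_r\in Q$. Their sum is $1$ at these points and $0$ at the other $x_r$. Hence one of them, $\phi$, chosen in terms of the levels below $\nu$, satisfies
$$\abs S\geq1/(2m+2),\qquad S=\textstyle\sum'\bigl(\phi(x_{r-1})-\phi(x_r)\bigr).$$

Let $\xi$ be its coefficient. For the action defined by $H_{\nu'}$ we have
$$\partial_\xi(b^{\pm1}y)=\delta2^{-\nu}\bigl(\phi(y)-\phi(b^{\pm1}y)\bigr)/H_{\nu'}'(b^{\pm1}y).$$
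Passing from $H_\nu$ to $H_{\nu'}$ changes each $\phi(x_r)$ by $O(m\delta)$. So the chain rule gives, for all values of the coefficients of levels $\geq\nu$,
$$\partial_\xi(x_{t'}-x_t)=\delta2^{-\nu}\bigl(S+O(m^2\delta\log k)\bigr).$$
The error is $o(1/m)$. Fixing all coefficients but $\xi$, we see that $d(x_t,x_{t'})<10\cdot2^{-\nu'}$ has probability $O(m2^{-s})$. Summing over the pairs proves (\ref{tail}).

By (\ref{tail}), the conditional expectation of $2^{(T_{i+1}-T_i)/2}$ is at most $Cm^3\delta^{-1/2}$. Therefore the expectation of $2^{T_j/2}$ is at most
$$2\tau^{-1/2}(Cm^3)^j\delta^{-j/2}\leq k^{1/2-\epsilon+\epsilon/200+o(1)}.$$
By Markov's inequality, $2^{T_j}\leq k^{1-\epsilon}$ except with probability $k^{-\epsilon/3}$. In that case $T_j<\nu^+$, and $d(x,gx)\geq9\cdot2^{-T_j}$ since $g\notin F^{(j)}$. \qed

\medskip
Rescale the circle to $\R/k\Z$, and put $\gamma=\lfloor(\epsilon/10)\log_2k\rfloor$ and $\rho=\lfloor\tau k\rfloor$. There are $O(k^{\epsilon/5})$ elements of length at most $4\gamma$. So we can fix $H$ such that all but $k^{1-\epsilon/10}$ points $p\in\Z/k\Z$ satisfy
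\begin{equation}\label{far}
d(p,gp)\geq k^\epsilon\qquad(g\ne1,\ \abs g\leq4\gamma).
\end{equation}
We call this action the {\em smooth action}. Subtracting a constant from $H$ does not affect it, so we assume $H(0)=0$. As the random part of $H$ is $O(\delta\tau)$, we have
\begin{equation}\label{cos}
bx=x+k/3+\sqrt3\,\rho\cos2\pi(x/k-1/3)+o(\rho).
\end{equation}

\section{Patterns with few cycles}

Put $\ell=k^{\epsilon/2}$.

\begin{proposition}\label{few}
There are at least $2^{k-C\delta^2k\log^2k}$ proper $k$-patterns with at most $2\tau^2k$ cycles whose model maps $b^{\pm1}$ are within $O(\ell)$ of those of the smooth action.
\end{proposition}

\bd Let $h=H^{-1}$, and divide $[0,1/3]$ into $\lfloor k/\ell\rfloor$ equal intervals $[\theta_i,\theta_{i+1}]$. The numbers
$$n_{i,r}=\lfloor kh(\theta_{i+1}-r/3)\rfloor-\lfloor kh(\theta_i-r/3)\rfloor=\tfrac\ell3\bigl(1+O(\delta\log k)\bigr)\qquad(r\in\Z/3\Z)$$
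sum to $k$. We build $w(0)\cdots w(k-1)$ from {\em segments}. The $i$-th one has $n_{i,r}$ letters of colour $r$, has no defect, begins with $0$ and ends with $2$. The pattern is then proper. In its model action, the image under $b^r$ of the $i$-th segment has its ends within $O(1)$ of $kh(\theta_i+r/3)$ and $kh(\theta_{i+1}+r/3)$. This gives the required approximation.

Choose the segments independently as follows. Let $f_0,f_1,f_2$ be the prescribed frequencies of the colours. Start at $0$ the Markov chain which moves from $r$ to $r'\ne r$ with probability
$$(f_r+f_{r'}-f_{r''})/(2f_r)=1/2+O(\delta\log k),$$
where $r''$ is the third colour. Its stationary distribution is $(f_r)$. Use it for all but the last $\lfloor\ell^{3/4}\rfloor$ letters. By Hoeffding's inequality for finite Markov chains, with probability $1-o(1)$ every colour in every segment has so far appeared within $\ell^{2/3}$ of its share. We call this event {\em success}. The letters still needed then have frequencies $1/3+o(1)$, and we arrange them by a fixed rule without defects, ending with $2$. This can be done with runs of $01$, $12$ and $20$ and boundedly many other letters.

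We now estimate the number of cycles. Independently of the random choices, $z_p$ is a translate of the $q$-th letter of colour $r$ in the $i$-th segment, for some $(i,r,q)$. Call $p$ {\em bad} if $q>n_{i,r}-\ell^{3/4}$ or if (\ref{far}) fails. There are $O(k^{1-\epsilon/10})$ bad points. If $p$ is not bad, then under success the letter after $z_p$ is given by the chain of its segment. The colour following the $q$-th visit of that chain to $r$ takes each value with probability at most $0.6$. By (\ref{pi}), $\pi(p)$ is within $O(\ell)$ of $abp$ or $ab^{-1}p$ in the smooth action, according to that colour.

Let $\Lambda=\tau^{-2}=k^{\epsilon/50}$ and $p_t=\pi^t(p)$. Since $\pi$ is a permutation, only $O(\Lambda k^{1-\epsilon/10})$ starting points $p$ meet a bad point by time $\Lambda$. Suppose that $p$ is not one of them and lies on a cycle of length at most $\Lambda$. Let $T\leq\Lambda$ be the first time at which $p_T$ belongs to the same segment as some $p_s$, $s<T$. Then
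\begin{equation}\label{return}
d(p_T,b^rp_s)=O(\ell)\quad\mbox{for some }r.
\end{equation}
As $\gamma\ell=o(k^\epsilon)$ and $(1+O(\delta\log k))^\gamma=1+o(1)$, inequality (\ref{far}) at $p_s$ forces $T-s>\gamma$.

Fix $s,T,r$, and reveal the chains only as their segments are visited, until $p_{T-\gamma}$ is known. By (\ref{far}) at $p_{T-\gamma}$, at most one positive element with $\gamma$ factors sends $p_{T-\gamma}$ within $O(\gamma\ell)$ of $b^rp_s$. Each of the next $\gamma$ steps uses an unrevealed chain, so they follow this element and produce (\ref{return}) with probability at most $0.6^\gamma=O(k^{-0.07\epsilon})$. On the event of success, the expected number of points on cycles of length at most $\Lambda$ is therefore
$$O(\Lambda k^{1-\epsilon/10}+\Lambda^2k^{1-0.07\epsilon})=o(k/\Lambda).$$
There are at most $k/\Lambda$ longer cycles. So with probability at least $1/2$ we have success and at most $2\tau^2k$ cycles.

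Two independent runs of all the chains coincide with probability at most
$$\bigl(1/2+O(\delta^2\log^2k)\bigr)^{k-O(k\ell^{-1/4})}\leq2^{-k+C\delta^2k\log^2k}.$$
By the Cauchy--Schwarz inequality, an event of probability $1/2$ contains as many outcomes as claimed. Distinct successful outcomes give distinct patterns. \qed

\section{Three modifications}

In this section patterns may have defects. The first modification brings a cycle to a prescribed place.

Let $X$ be a gap adjacent to no zero. To {\em push} at $X$ is to insert a zero into $X$ and to double the zero opposite to the block of $X$. Let $X',X''$ be the gaps before and after the inserted zero, and $Y$ the defect between the doubled zeros. By (O), $X'\to Y\to X''$. Thus $X$ is replaced in its cycle by $X',Y,X''$, and the other cycles are untouched.

Fix a proper pattern and its model action, so that every gap has a {\em coordinate} in the circle. The coordinates are weakly monotone and $b$-equivariant, and the two ends of an arrow are exchanged by $a$. If $X$ has coordinate $x$, give $X',X''$ the coordinate $x$ and $Y$ the coordinate $ax$, and extend equivariantly. The three properties persist, because $ax$ lies between the coordinates of the gaps on the two sides of the opposite zero. So we keep the original circle and action through any number of pushes.

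\begin{lemma}\label{push}
Let $X$ be a gap with coordinate $x$ on a cycle without defects, and let $g=s_r\cdots s_1$ be in normal form. After at most $r$ pushes on this cycle, it contains a gap with coordinate $gx$, and no defect other than possibly this gap and its translates. Zeros are inserted or doubled only at the points $s_i\cdots s_1x$, $0\leq i\leq r$.
\end{lemma}

\bd Follow the letters of $g$. For $b^{\pm1}$, pass to the translate. For $a$, if the current gap is adjacent to exactly one zero, pass to the other end of its arrow. If it is adjacent to none, push and pass to the new defect. After a push, the next letter $b^{\pm1}$ leads to a defect adjacent to no zero, which the following push removes. So no other case occurs. \qed

\medskip
A pair of distinct blocks $(B,B')$ is {\em facing} if there is an arrow from the last gap of $B$ to the first gap of $B'$. Write $q^-$ and $q^+$ for the gaps before and after a letter $q$. Insert zeros $q_1,\ldots,q_m$ into $B$ and $r_1,\ldots,r_m$ into $B'$, numbered from left to right. Let $q_{m+1}$ be the zero after $B$ and $r_0$ the zero before $B'$. By (O), the arrow $q_{m+1}^-\to r_0^+$ is replaced by
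\begin{equation}\label{face}
q_{i+1}^-\to r_i^+\quad(0\leq i\leq m),\qquad r_i^-\to q_i^+\quad(1\leq i\leq m),
\end{equation}
and the other arrows between sides of old zeros remain. In particular the rightmost pieces of $B$ and $B'$ are again facing.

\begin{lemma}\label{join}
Let $(B,B')$ be facing. Take $m$ interior gaps of $B$ and $m$ interior gaps of $B'$. Suppose that they and the last gap of $B$ lie on $2m+1$ distinct cycles. Inserting a zero into each of the $2m$ gaps merges these cycles into one.
\end{lemma}

\bd The cycle of the gap receiving a zero $q$ is opened into a path from $q^+$ to $q^-$. By (\ref{face}), these paths are inserted between $q_{m+1}^-$ and $r_0^+$ in the order $r_m,q_m,\ldots,r_1,q_1$. \qed

\begin{lemma}\label{tune}
Let $(B,B')$ be facing in a connected proper $k$-pattern. Suppose that $\pi$ sends a gap $Z$ of $B'$ with colours $(2,1)$ to a gap $X$ of $B$ with colours $(1,2)$. For $m\geq0$, inserting the word $0(10)^m$ into both $Z$ and $X$ gives a connected proper $(k+4m+2)$-pattern.
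\end{lemma}

\bd The two places now read
$$2\,r_1s_1\cdots r_{m+1}s_{m+1}\qquad\mbox{and}\qquad t_1q_1\cdots t_{m+1}q_{m+1}\,2,$$
where $r_i,q_i$ have colour $0$ and $s_i,t_i$ have colour $1$. The letters $s_{m+1}$ and $t_1$ are old. Apply (\ref{face}) to $(B,B')$, and also to the facing pair given by the arrow $b^{-1}Z\to b^{-1}X$. The latter yields $s_i^-\to t_i^+$ and $t_{i+1}^-\to s_i^+$, up to translation. Hence the passage from $Z$ to $X$ becomes
$$r_1^-\to q_1^+=t_2^-\to s_1^+=r_2^-\to\cdots\to q_{m+1}^+,$$
and the arrow from the last gap of $B$ to the first gap of $B'$ becomes
$$q_{m+2}^-\to r_{m+1}^+=s_{m+1}^-\to t_{m+1}^+=q_{m+1}^-\to\cdots\to t_1^+=q_1^-\to r_0^+.$$
These two paths contain all the new gaps. \qed

\section{Connecting the cycles}

\begin{theorem}\label{lower}
For all large odd $K$,
$$\log_2N(K)\geq K-K^{1-(2\log\lambda-C\epsilon)/\log\log K}.$$
\end{theorem}

\bd Let $k=K-2\lfloor K^{1-\epsilon/200}\rfloor$. We turn each pattern of Proposition \ref{few} into a connected proper $K$-pattern.

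\smallskip
{\sc Step 1}. {\em A long facing pair.} For $p=0$ and $p=(k+1)/2$, call the subword from $z_{p-300\rho}$ to $z_{p+300\rho}$ a {\em window}. The six translates of the windows are disjoint. Any subword of a window contains the three colours equally often up to $o(\rho)$, since $\ell=o(\rho)$ and $H'=1+o(1)$.

Rearrange each window, keeping its end letters. Put its $1$'s and $2$'s in alternating order, apart from $o(\rho)$ surplus letters at the left end. Put its other zeros into distinct slots, filling every slot which is not free. The zeros up to $z_p$ go into the left third and the rest into the right third. There is room, since a third has $(400+o(1))\rho$ slots.

The pattern is proper, and $(B,B')=(B_0,B_{(k+1)/2})$ is facing. By (\ref{pi}), every cycle avoiding the windows is an old cycle. So there are $O(\rho)$ cycles meeting the windows and at most $2\tau^2k$ others.

From now on we use the model action of this pattern. The subwords $bB$, $b^{-1}B$ and $b^{-1}B'$ cover the $90\rho$-neighbourhoods of $k/3$, $2k/3$ and $k/6$ respectively. The map $b$ has changed by $O(\rho)$. The relative position of the $1$'s and $2$'s in the windows has changed only by $o(\rho)$, so (\ref{cos}) still holds when $x$ and $bx$ are at distance more than $k/100$ from $\{0,k/2\}$. The element $u=ab^{-1}ab$ runs through neighbourhoods of the points
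\begin{equation}\label{square}
k/3\stackrel{b}{\longrightarrow}2k/3\stackrel{a}{\longrightarrow}k/6\stackrel{b^{-1}}{\longrightarrow}5k/6\stackrel{a}{\longrightarrow}k/3.
\end{equation}
For $\abs{x-k/3}\leq k/10$, formula (\ref{cos}) gives
$$ux-x=2\sqrt3\,\rho\cos2\pi(x/k-1/3)+o(\rho)\in[\rho,4\rho].$$

\smallskip
{\sc Step 2}. {\em Transport.} Every gap has a translate within $k/11$ of $k/3$ or $k/6$. In the second case apply $b^{-1}a$ to its coordinate. A power of $u$ then brings the point within $4\rho$ of $k/3$. If we wish, $ab$ brings it on to within $10\rho$ of $k/6$. After cancellation, the element used is a word in normal form which runs around (\ref{square}) in one direction, staying within $k/9$ of these four points. Its length is $O(1/\tau)$, and it is $O(1)$ for a gap in a window.

The number of cycles is odd, say $2m+1$. Set aside the cycle of the last gap of $B$. Apply Lemma \ref{push} to the others in turn, so that $m$ of them acquire a marked gap in $B$ and $m$ a marked gap in $B'$. No zero is inserted or doubled near $0$ or $k/2$, so $B$ and $B'$ remain facing blocks. All defects are translates of marked gaps. The number of pushes is
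$$O(\rho)+2\tau^2k\cdot O(1/\tau)=O(\rho).$$

\smallskip
{\sc Step 3}. {\em Joining and adjusting the degree.} Take the gaps before two zeros with coordinates $k/6+40\rho+O(1)$ and $k/6+60\rho+O(1)$, and the ends of their arrows. Translating by $b$, we get gaps $Z_1,Z_2$ of $B'$ with colours $(2,1)$ and gaps $X_1,X_2$ of $B$ with colours $(1,2)$, such that $\pi(Z_i)=X_i$. In each block they lie in this order to the right of the marked gaps.

Insert zeros into the marked gaps. By Lemma \ref{join} we get a connected proper $k'$-pattern with $k'=k+O(\rho)<K$. The gaps $Z_i,X_i$ lie in the rightmost pieces of $B',B$, which are facing. If $K-k'\equiv2\bmod4$, Lemma \ref{tune} applied to $Z_1,X_1$ produces a $K$-pattern. Otherwise add $2$ at $Z_1,X_1$, and the remainder at $Z_2,X_2$.

\smallskip
Altogether $O(K^{1-\epsilon/200})$ letters have been inserted or deleted. So each rotation class obtained comes from at most $\exp(O(K^{1-\epsilon/200}\log K))$ of the original patterns. Since $\delta=k^{-o(1)}$, Propositions \ref{dict} and \ref{few} give $\log_2N(K)\geq K-C\delta^2K\log^2K$, which implies the theorem. \qed

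\medskip
{\sc Proof of Theorem \ref{T}}. Let $\epsilon\to0$ in Theorems \ref{upper} and \ref{lower}. \qed

\Part{IV}

We give two examples of small degree and two consequences of Theorem \ref{T}.

\section{Examples and applications}

We specify a pattern by $w(0)\cdots w(k-1)$. A proper pattern is determined up to rotation by its $k$-periodic sequence of {\em steps} $w(t+1)-w(t)=\pm1$. Constant sequences correspond to the finite lifts of the standard example in \cite{M2}.

\medskip
{\sc An example of degree 7}. For the pattern $0210210$, formula (\ref{piR}) gives
$$R=(0\ 3\ 6\ 1\ 4\ 2\ 5),\qquad\pi=(0\ 5\ 2\ 4\ 6\ 1\ 3).$$
The pattern is connected and its steps are not constant. So an order other than the finite lifts appears already in degree $7$, contrary to the computation reported in Section 14 of the arXiv version of \cite{M2}.

\medskip
{\sc An asymmetric example}. Matsumoto asked whether $(\sigma_0)_*c=-c$ for every isolated order $c$ \cite[Section 3]{M2}. This fails even up to arbitrary automorphisms. Replacing $c$ by $-c$ reflects the Markov system, and $\sigma_0$ interchanges $[b]$ and $[b^{-1}]$. So if the automorphism class of $c$ has pattern $w(t)$, that of $-c$ has pattern $-w(-t)$, whose steps are those of $w$ in reverse order. For the pattern $02102121210$ we find
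$$R=(0\ 3\ 10\ 1\ 4\ 6\ 8\ 2\ 5\ 7\ 9),\qquad\pi=(0\ 5\ 9\ 2\ 8\ 4\ 10\ 6\ 1\ 3\ 7).$$
It defines an isolated order $c$ of degree $11$. Its runs of steps $-1$ have lengths $5,1,2$ in cyclic order, which is not a rotation of $5,2,1$. Hence $-c$ is not an automorphic image of $c$. This is the typical behaviour.

\begin{corollary}
Among the automorphism classes of isolated circular orders of odd degree $k$, the proportion of those invariant under $c\mapsto-c$ is at most $2^{-k/2+o(k)}$.
\end{corollary}

\bd At most $k2^{(k+1)/2}$ sequences of steps agree with a rotation of their reverse, whereas $N(k)=2^{k-o(k)}$. \qed

\medskip
The second consequence gives one precise sense to the difficulty of classifying Markov systems.

\begin{corollary}
The series $f(z)=\sum_kN(k)z^k$ satisfies no nontrivial linear differential equation with polynomial coefficients. In particular it is not algebraic.
\end{corollary}

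\bd The series has integer coefficients and radius of convergence $1/2$. If it satisfied such an equation, it would be a $G$-function in the sense of Siegel. By the theorems of Chudnovsky and Katz (see \cite{DGS}), the minimal equation of a $G$-function has only regular singular points, with rational exponents. Near a singularity $z_0$ of $f$ with $\abs{z_0}=1/2$, $f$ would be a finite sum of terms $(z-z_0)^\alpha\log^i(z-z_0)h(z)$ with $h$ holomorphic. Some derivative of $f$ would then be unbounded in the disc $\abs z<1/2$. But $N(k)2^{-k}$ decays faster than any power of $k$ by Theorem \ref{T}, so all derivatives are bounded there. \qed

\section{Appendix}

{\sc Proof of Proposition \ref{LD}}. Choose the $k$ steps independently and uniformly in $\{\pm1\}$. Each sequence of steps belongs to at most three patterns. The events below depend only on subwords of length at most $k/3$, up to adding a constant to the colours, so they make sense for every sequence. It suffices to bound their probabilities by $\exp(-\delta_0^2e^{-Cn}k)$.

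\smallskip
{\em Regularity.} Fix $\delta\in\{n^{-2},e^{-n},\delta_0\}$, so that $\delta\geq\delta_0$. For a subword of length $l$, let $\Delta$ be the largest difference between the numbers of occurrences of two colours. Call it {\em unbalanced} if $\Delta\geq\delta l/5$. For $l\leq k/3$ this has probability at most $C\exp(-c\delta^2l)$, by Hoeffding's inequality for the simple random walk on $\Z/3\Z$. These events are independent for subwords which are disjoint modulo $k$.

Suppose $x$ is not $\delta$-regular. By periodicity there is a witness $y$ with $\abs{y-x}\leq k/2$. If the subword from $x$ to $y$ has $l_0$ zeros, then $\Delta\geq\delta l_0+\delta^{-3}/2$ and $l\leq3l_0+2\Delta$. So it is unbalanced and $l\geq\delta^{-3}/2$. As $\Delta$ is subadditive, an unbalanced subword longer than $k/3$ contains one of length between $k/30$ and $k/3$. Such a subword exists with probability $O(k^2\exp(-c\delta^2k))$.

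Otherwise, if the points which are not $\delta$-regular meet more than $\eta k$ letters, unbalanced subwords with lengths in $[\delta^{-3}/2,k/3]$ cover at least $\eta k/3$ residues modulo $k$. By Vitali's lemma, some of them are disjoint modulo $k$ and have total length $T\geq\eta k/9$. There are at most $2\delta^3T$ of these, so their end points can be chosen in $\exp(O(\delta^3T\log(1/\delta\eta)))$ ways. Since $\delta\log(1/\delta\eta)=o(1)$, summing over the choices and over $T$ gives probability at most $\exp(-c\delta^2\eta k)$.

\smallskip
{\em Flexibility.} Fix $E\in[n^{100},e^n]$ and a residue modulo $k$, and consider the zero with this residue. Going away from its slot in either direction, the successive slots are independently free and empty, free and occupied, or not free, with probabilities $1/2,1/4,1/4$. Except with probability $\exp(-cE^{5/2})$, at least $E^{5/2}/1000$ free slots on each side lie within the permitted range. The partial sums of the differences between the occupancies of the slots $h$ and $-h$ form a symmetric random walk with steps in $\{0,\pm1\}$. In any $E^2$ consecutive steps it rises by $3E$ with probability at least $c$, and likewise it falls by $3E$. If both occur in the permitted range, every shift $\abs s\leq3E$ is available. So the condition for $E$ fails with probability at most $\exp(-c\sqrt E)\leq\exp(-n^2)$.

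This event depends on at most $e^{3n}$ consecutive steps of the pattern. Split the residues into $O(e^{3n})$ sets, in each of which the events are independent. If more than $\eta k$ zeros are inflexible, then for some $E$ one of the sets has at least $\mu=\lceil\eta e^{-5n}k\rceil$ failures. This has probability at most
$$O(e^{4n})\binom k\mu\exp(-n^2\mu)\leq e^{-\mu}.$$
The proposition follows. \qed

\end{document}
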